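# Universality and fine structure of the dipole resonance of interacting bosons in shaken lattices of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant dynamics of contact-interacting bosons in a deep, periodically shaken one-dimensional lattice is derived from the continuum many-body Schrödinger equation. No band truncation is made, and the error bounds per atom do not depend on the number of wells. We prove that an in-phase dipole resonance empties the lowest band for every repulsion and every fixed filling, with hard walls or on a ring. This universality had been conjectured from few-body simulations. We then resolve the resonance on the scale of the recoil energy $E_R$. Outside a discrete set of couplings, which is empty for fillings up to two, a well with $r$ atoms acts as a single driven Kerr oscillator of anharmonicity $E_R/r$. Its line lies at $2\sqrt{V_0E_R}-\kappa_rE_R$, where $\kappa_r$ rises from $1$ to $r$ with the repulsion. Thus the existence of the resonance is universal, but its position is not.

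## I. Introduction

Lattice shaking is a standard way to control ultracold atoms and to transfer them between Bloch bands [1]. Mistakidis, Wulf, Negretti and Schmelcher [2] simulated this process for a few interacting bosons, mainly four atoms in three wells (see also Ref. [3]). They found an in-phase intra-well mode whose resonance can empty the lowest band. They suggested that the resonance occurs for any filling, boundary condition and repulsion, and they saw essentially no dependence of its position on the repulsion. Their analytical explanation was a single-particle one.

Later work explained multiphoton interband lines by single-particle Floquet theory [4,5] and treated interaction-induced heating through scattering rates [6]. For harmonic confinement, the centre of mass decouples exactly from the interactions [7,8]. Anharmonicity spoils this decoupling. It shifts the dipole mode in mean-field theory [9], and it couples the centre-of-mass and relative motion of an atom pair [10,11]. The closest results to ours concern isolated wells: the two-quantum states of a pair studied by Hartke *et al.* [11], and the single-atom Kerr oscillator of Pampel *et al.* [12]. An interaction-induced orbital blockade has been observed under depth modulation [13]. We know of no earlier derivation of the resonant dynamics of the interacting continuum lattice with errors controlled uniformly in its size.

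The difficulty is that a large driven system absorbs an extensive energy. A small fraction of the atoms may cross the barriers and disturb other wells, so estimates on the global wavefunction deteriorate with size. We instead estimate the energy per atom relative to the predicted motion, adapting the modulated-energy [14] and projector-counting [15] methods. Theorem 1 proves the universality proposed in Ref. [2] for deep lattices, with explicit constants. Theorem 2 determines the state of almost every occupied well, nonperturbatively in the interaction and in the ratio of drive to anharmonicity.

Section II sets up the model. Section III proves the two theorems and derives the line shape, and Sec. IV concludes. Two facts about a single well are proved in the appendices.

## II. Hamiltonian and centre-of-mass separation

### A. The shaken lattice

For atoms of mass $M$, the lattice $V_0\sin^2k_0x$ has recoil energy $E_R=\hbar^2k_0^2/2M$ and well frequency $\hbar\omega_0=2\sqrt{V_0E_R}$. We set $\hbar=M=\omega_0=1$. The small parameter is $\eta=E_R/\hbar\omega_0$, and the wave number becomes $k=\sqrt{2\eta}$. For $N$ bosons,

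$$
H(t)=\sum_{i=1}^N\Big[\frac{p_i^2}{2}+V(x_i-a(t))\Big]+H_{\rm int},\qquad V(x)=\frac{\sin^2kx}{2k^2},
\tag{1}
$$

with $H_{\rm int}=\gamma\sum_{i<j}\delta(x_i-x_j)$. There are $m$ wells with spacing $\ell=\pi/k$, and the filling is $\nu=N/m$. The boundaries are periodic or, as in Ref. [2], fixed hard walls at maxima of $V$.

The Hamiltonian is defined by its quadratic form. For $\gamma=\infty$ the wavefunction vanishes at contact. The drive is a bounded perturbation, so the domain of $H(t)$ is constant. We differentiate expectation values for initial data in this domain, and the resulting bounds extend by density to all states of finite energy.

### B. A single harmonic well

Let $h_r^0$ be the Hamiltonian of $r$ interacting bosons in the potential $x^2/2$, with ground-state energy $e_r(\gamma)$. Introduce

$$
X=\frac1{\sqrt r}\sum_ix_i=\frac{b+b^\dagger}{\sqrt2},\qquad y_i=x_i-\frac X{\sqrt r}.
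$$

Then $h^0_r=e_r+b^\dagger b+h_r^{\rm rel}$. The operator $h_r^{\rm rel}\ge0$ acts on the $y_i$. It has discrete spectrum and a simple ground state $\Phi_r$ at zero. We call $\gamma>0$ *exceptional for $r$* if $1$ or $2$ is an eigenvalue of $h_r^{\rm rel}$.

At trap frequency $w$ the ground-state energy is $w\,e_r(\gamma/\sqrt w)$. Differentiating at $w=1$ gives the virial relation

$$
\kappa_r\equiv\frac2r\Big\langle\sum_ix_i^2\Big\rangle=\frac{2e_r-\gamma e_r'}{r}.
\tag{2}
$$

**Lemma 1.** Let $0<\gamma<\infty$.

(a) The ground-state energy is strictly convex in $r\ge0$. This holds in the harmonic well, and also for any bounded potential on an interval with Neumann conditions.

(b) For each $r$, every bounded interval contains only finitely many exceptional couplings. For $r\le2$ there are none.

(c) We have $\kappa_1=1$. For $r\ge2$, $\kappa_r$ increases strictly from $1$ to $r$ as $\gamma$ goes from $0$ to $\infty$.

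*Proof.* Parts (a) and (b) are proved in Appendices A and B. For (c), the energy $e_r$ is concave in $\gamma$, with $e_r'>0$ for $r\geq2$. Hence $r\kappa_r'=e_r'-\gamma e_r''>0$. The limits follow from $e_r(0)=r/2$, the fermionized value $e_r(\infty)=r^2/2$, and $\gamma e_r'(\gamma)\le2[e_r(\gamma)-e_r(\gamma/2)]$. ∎

For two atoms, the energies $e$ with the centre of mass in its ground state solve [16]

$$
\gamma=-2\sqrt2\,\frac{\Gamma(1-e/2)}{\Gamma(1/2-e/2)}.
\tag{3}
$$

With $\digamma=\Gamma'/\Gamma$, Eq. (2) becomes

$$
\kappa_2=e_2-\big[\digamma(\tfrac12-\tfrac{e_2}2)-\digamma(1-\tfrac{e_2}2)\big]^{-1}.
$$

For example, $e_2=3/2$ gives $\gamma\approx2.09$ and $\kappa_2=\frac32-\frac1{\pi+4}\approx1.36$.

## III. Driven quantum dynamics

### A. Dynamical response at arbitrary repulsion

Let $a(t)$ be smooth with $a(0)=0$. Let $d(t)$ solve $\ddot d+d=a$ with $d(0)=\dot d(0)=0$. We measure the energy per atom in a frame that follows this trajectory in every well:

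$$
\mathcal E(t)=\frac1N\Big\langle\sum_i\Big[\tfrac12\big(p_i-\dot d\,v(x_i)\big)^2+V(x_i-d)\Big]+H_{\rm int}\Big\rangle .
\tag{4}
$$

The factor $v(x)=\cos^2kx$ equals one at the well centres and vanishes at the walls.

Let $P_0(t)$ be the fraction of atoms in levels of $p^2/2+V$ with energy at most $1$. For small $k$ these levels include the whole lowest band, because the Dirichlet ground energy of one cell tends to $1/2$.

**Theorem 1.** Let $k\le1$, let $\gamma\in[0,\infty]$, and let $N$ and $m$ be arbitrary. For an initial state with energy $E_0$ per atom, put $\Lambda=\int_0^t|\dot a|\,dt'$ and $Y=1+\sqrt{2E_0}+\Lambda$. Then

$$
\mathcal E(t)\le E_0+12\,k\,t\,\Lambda Y^2,\qquad V(d(t))\,P_0(t)\le\big(1+\sqrt{\mathcal E(t)}\big)^2 .
\tag{5}
$$

*Proof.* In this proof, one-body averages and root-mean-square norms are taken per atom. Write $V_a=V(x-a)$ and $s=\sqrt{2V}=|\sin kx|/k$. The function $s$ is 1-Lipschitz and subadditive, and $|V'|\le s$.

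The energy $E=\langle H\rangle/N$ obeys $|\dot E|\le|\dot a|\sqrt{2E}$, so $\sqrt{2E}\le Y$. The same argument for the classical oscillator gives $(d-a)^2+\dot d^2\le\Lambda^2$. Also $|a|\le\Lambda$.

The operator $D=\frac12\sum_i[v(x_i)p_i+p_iv(x_i)]$ generates a flow that preserves the walls and the contact planes. Its virial identity therefore has no boundary term:

$$
\frac1N\frac{d\langle D\rangle}{dt}=-\langle vV_a'\rangle+\sigma,\qquad
\sigma=\langle pv'p\rangle-\tfrac14\langle v'''\rangle+\frac\gamma N\sum_{i<j}\langle v'(x_i)\delta(x_i-x_j)\rangle .
$$

The last term is absent for $\gamma=\infty$. Since $|v'|\le k$ and $|v'''|\le4k^3$, we have $|\sigma|\le2kY^2$.

Define

$$
\tilde{\mathcal E}=E+\langle V_d-V_a\rangle-\dot d\,\langle D\rangle/N+\dot d^2/2 .
$$

It satisfies $\tilde{\mathcal E}\ge\mathcal E$ and $\tilde{\mathcal E}(0)=E_0$. Differentiation gives

$$
\frac{d\tilde{\mathcal E}}{dt}={\rm Re}\langle U(p-\dot d)\rangle+\ddot d\,{\rm Re}\langle(1-v)p\rangle-\dot d\,\langle(1-v)V_a'\rangle-\dot d\,\sigma,
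\tag{6}
$$

where

$$
U=V_d'-V_a'-\ddot d=\int_a^d2\sin^2k(x-z)\,dz .
$$

The inequality $\sin^2k(x-z)\le k\,[s(x-a)+|z-a|]$ yields $\|U\|\le3k\Lambda Y$ and $\|1-v\|\le2kY$. By the Cauchy–Schwarz inequality, the four terms in Eq. (6) are at most $6$, $2$, $2$ and $2$ times $k\Lambda Y^2$. Integration proves the first bound.

For the second, let $P$ project the first atom onto the levels counted in $P_0$, so that $P_0=\langle P\Psi,\Psi\rangle$. Using $s(d)\le s(x_1)+s(x_1-d)$,

$$
s(d)P_0\le\|s(x_1)P\Psi\|+\|P\Psi\|\,\|s(x_1-d)\Psi\|\le\sqrt{2P_0}\,\big(1+\sqrt{\mathcal E}\big).\qquad∎
$$

Now start from the ground state at filling $\nu\le n$, with $n$ an integer. A trial state with at most $n$ fermionized atoms per cell shows that $E_0\le n$ for small $k$, for all $\gamma$ and $m$. Take $a=A\sin\omega t$, and let $A\to0$ and $k/A\to0$ with $At$ bounded.

* **Off resonance.** For fixed $\omega\ne1$, both $d$ and $\dot d$ are $O(A)$, so $E-\tilde{\mathcal E}=O(A)$. The absorbed energy per atom is $O(A+k/A)$ and tends to zero.
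* **On resonance.** For $\omega=1$ we have $d=\frac A2(\sin t-t\cos t)$. At times $t\in2\pi\mathbb N$ with $At/2\to d_*$, Eq. (5) gives

$$
\limsup P_0\le\frac{2(1+\sqrt n)^2}{d_*^2}.
\tag{7}
$$

Since $d_*$ is arbitrary, the lowest band is emptied to any prescribed accuracy. This holds uniformly in the repulsion, the lattice size and the boundary condition.

### B. Dynamics on the recoil scale

To resolve the resonance, we make the drive and the detuning comparable to the anharmonicity:

$$
a(t)=\eta f\sin\omega t,\qquad\omega=1+\eta\Delta,\qquad0\le t\le T/\eta .
\tag{8}
$$

For a well with $r$ atoms define

$$
K_r=-(\Delta+\kappa_r)\,b^\dagger b-\frac1{2r}\,b^{\dagger2}b^2+if\sqrt{\frac r8}\,(b-b^\dagger),
\tag{9}
$$

$$
u_r(\tau)=e^{-iK_r\tau}|0\rangle,\qquad\varphi_r(t)=e^{-i\omega t\,b^\dagger b}\,u_r(\eta t)\otimes\Phi_r .
\tag{10}
$$

Let $n\ge1$ be an integer with $n-1\le\nu\le n$, and put $I=\{n-1,n\}\setminus\{0\}$. The most even distribution of the atoms has $m_n=N-(n-1)m$ wells with $n$ atoms and $m_{n-1}=nm-N$ wells with $n-1$ atoms.

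The *core* of well $j$ is the region within $\ell/4$ of its centre, and the rest of the cell is its *rim*. Let $\varrho_j^{(r)}(t)$ be the $r$-atom block of the reduced density matrix of core $j$.

**Theorem 2.** Fix $n,f,\Delta,T$ and a coupling $0<\gamma<\infty$ that is not exceptional for any $r\in I$. There are constants $C$ and $\eta_0>0$, independent of $N$, $m$ and the boundary condition, with the following property. Suppose that $\eta<\eta_0$ and that the initial energy exceeds the ground-state energy by at most $\varepsilon N$, where $0\le\varepsilon\le1$. Then, for $r\in I$ and $0\le t\le T/\eta$,

$$
\Big|\sum_{j=1}^m\langle\varphi_r(t)|\varrho_j^{(r)}(t)|\varphi_r(t)\rangle-m_r\Big|\le C(\eta^2+\varepsilon)N,
\tag{11}
$$

$$
\Big|\langle H(t)\rangle_t-\langle H(0)\rangle_0-\sum_{r\in I}m_r\,\langle b^\dagger b\rangle_{u_r(\eta t)}\Big|\le C(\eta+\sqrt\varepsilon)N .
\tag{12}
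$$

Because $\sum_rrm_r=N$, Eq. (11) says that all but a fraction $O(\eta^2+\varepsilon)$ of the atoms sit in wells with the wavefunction (10).

The proof occupies the next two subsections. There $\eta$ is small, and $C,c>0$ denote constants that depend only on $n,f,\Delta,T,\gamma$.

### C. On-site dynamics in one well

Let $h(t)$ be the Hamiltonian (1) for $r$ atoms in one core, with Neumann conditions.

**Lemma 2.** For $r\in I$ there is a normalized state $\psi_r(t)$ in the domain of $h(t)$, smooth in $t$ and supported strictly inside the core, with the following properties. Both $h\psi_r$ and $R_r=i\dot\psi_r-h\psi_r$ belong to the Sobolev space $H^1$. For a suitable phase $\alpha(t)$,

$$
\|h^{1/2}R_r\|\le C\eta^2,\qquad\|\psi_r-e^{i\alpha}\varphi_r\|+\|h\psi_r-e^{i\alpha}h_r^0\varphi_r\|\le C\eta .
\tag{13}
$$

*Proof.* We work first on the whole line. Taylor's theorem gives $h=h_r^0+\eta W$, up to a potential that is bounded, together with its gradient, by $C\eta^2(1+|x|)^6$. Using $\sum_iy_i=0$,

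$$
W=-\frac13\Big[\frac{X^4}r+\frac{6X^2}r\sum_iy_i^2+\frac{4X}{\sqrt r}\sum_iy_i^3+\sum_iy_i^4\Big]-f\sqrt r\,X\sin\omega t .
$$

Write $\tilde\psi=e^{-ie_rt-i\omega t\,b^\dagger b}\xi$. Apart from the Taylor remainder, the generator for $\xi$ is

$$
h_r^{\rm rel}+\eta\sum_le^{il\omega t}W_l,\qquad l\in\{0,\pm1,\pm2,\pm4\},
$$

where $W_0$ includes $-\Delta b^\dagger b$. Time averaging replaces $X^2$ by $b^\dagger b+\frac12$ and $X^4$ by $\frac32b^{\dagger2}b^2+3b^\dagger b+\frac34$. Since $r\kappa_r=1+2\langle\sum_iy_i^2\rangle$, we find $\langle\Phi_r|W_0|\Phi_r\rangle=K_r$ up to a constant, which we absorb in the phase.

Take

$$
\xi=u_r(\eta t)\Phi_r+\eta\sum_le^{il\omega t}\xi_l(\eta t).
$$

The terms of order $\eta$ in the Schrödinger equation cancel if

$$
(h_r^{\rm rel}+l)\,\xi_l=-W_l\,u_r\Phi_r\quad(l\ne0),\qquad h_r^{\rm rel}\xi_0=-\big(1-|\Phi_r\rangle\langle\Phi_r|\big)W_0\,u_r\Phi_r .
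\tag{14}
$$

Each equation is solvable. For $l=1,2$ this follows from positivity, and for $l=0$ from the gap above $\Phi_r$. For $l=-1,-2$ it holds because $\gamma$ is not exceptional. The operators $W_{\pm4}$ act only on $X$, so in these cases $\xi_l=-W_lu_r\Phi_r/l$.

Only the linear term of $K_r$ changes $b^\dagger b$. By Gronwall's inequality, all moments of $b^\dagger b$ in $u_r$ are therefore bounded on $[0,T]$. Thus $\xi$ is a finite sum of Schwartz functions of $X$ times fixed functions of $y$.

Each of these functions of $y$ solves an equation $(h_r^{\rm rel}+l)g=g_0$ with rapidly decaying $g_0$. Testing against truncated polynomial weights times $g$, and using the harmonic confinement, shows that all polynomially weighted $H^1$ norms of $g$ are finite. The residual of $\tilde\psi$ is consequently $O(\eta^2)$ in each of these norms.

Now multiply $\tilde\psi$ by $\Theta=\prod_i\theta(kx_i)$, where $\theta$ is smooth, equals one near zero and is supported in $(-\pi/4,\pi/4)$. This preserves the contact conditions. The new residual terms are $\nabla\Theta\cdot\nabla\tilde\psi$ and $\frac12(\nabla^2\Theta)\tilde\psi$, and both are supported where $|x|\ge c/k$.

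To check their regularity, put $F=\frac\gamma2\sum_{i<j}|x_i-x_j|$. The function $e^{-F}\tilde\psi$ solves an elliptic equation with bounded drift and no delta term. It is therefore locally $H^2$, and the interior estimate on unit balls passes the decay of $\tilde\psi$ on to $e^F\partial_i\partial_j(e^{-F}\tilde\psi)$. Moreover, $\nabla\Theta\cdot\nabla F$ is Lipschitz, because $\partial_i\Theta=\partial_j\Theta$ at $x_i=x_j$. Both new terms thus lie in $H^1$ and are smaller than any power of $\eta$.

Finally, the norm of $\Theta\tilde\psi$ is $1+O(\eta)$, and its time derivative is $O(\eta^2)$ by the residual bound. Normalizing gives Eq. (13). ∎

### D. From one well to the lattice

#### 1. The relative energy

The interaction has zero range, so as an identity of quadratic forms

$$
H=\sum_j(h_j+h_j^{\rm rim}).
$$

Here $h_j$ and $h_j^{\rm rim}$ are the Neumann forms on the Fock spaces of core $j$ and rim $j$. Let $N_j$ and $N_j^{\rm rim}$ be the corresponding atom numbers.

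A single atom in a core has energy at least $1/4$. On a rim, $V(x-a)\ge1/(16\eta)$. Together with $|V'|\le V+\frac12$, this gives

$$
N_j\le4h_j,\quad N_j^{\rm rim}\le16\eta\,h_j^{\rm rim},\quad\pm\dot h_j\le C\eta\,h_j,\quad\pm\dot h_j^{\rm rim}\le C\eta\,h_j^{\rm rim}.
\tag{15}
$$

In core $j$ define

$$
\Pi_{j,r}=|\psi_r\rangle\langle\psi_r|,\qquad\Pi_j=\sum_{r\in I}\Pi_{j,r},\qquad Q_j=1-\Pi_j,\qquad B_j=h_j-Q_jh_jQ_j .
$$

The operator $B_j$ has finite rank and norm at most $C$. Its range lies in the span of the vectors $\psi_r$ and $h\psi_r$.

Let $\chi_j$ rise linearly from $0$ at the edge of core $j$ to $1$ at the edge of its cell, and equal $1$ in all other cells. Put $\Xi_j=\prod_i\chi_j(x_i)$, where the product runs over the atoms outside core $j$. Then $0\le1-\Xi_j\le N_j^{\rm rim}$. We define the relative energy

$$
G=\Big\langle H-\sum_j\Xi_jB_j\Big\rangle=\sum_j\big\langle h_j^{\rm rim}+(1-\Xi_j)h_j+\Xi_jQ_jh_jQ_j\big\rangle .
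\tag{16}
$$

Every term on the right is nonnegative. The difference between $G$ and $\sum_j\langle h_j^{\rm rim}+Q_jh_jQ_j\rangle$ is $\sum_j\langle(1-\Xi_j)B_j\rangle$. By Eq. (15) it is at most $C\eta\sum_j\langle h_j^{\rm rim}\rangle$ in modulus, so

$$
\tfrac12G\le\sum_j\langle h_j^{\rm rim}+Q_jh_jQ_j\rangle\le2G .
\tag{17}
$$

#### 2. Exchange between wells

Let $O$ be $B_j$ or $\Pi_{j,r}$, and write $\mathcal DO=\dot O+i[h_j,O]$ in the form sense. The function $\Xi_jO\Psi$ vanishes whenever an atom reaches the edge of core $j$ from either side. It therefore belongs to the form domain of $H$.

Outside the core, the potential and contact terms commute with $\Xi_jO$. Only the kinetic energy contributes there, and

$$
\Big|\frac d{dt}\langle\Xi_jO\rangle-\langle\Xi_j\mathcal DO\rangle\Big|\le\|O\|\,\frac{4k}\pi\sum_i\|1_{ij}\partial_i\Psi\|\,\|1_{ij}\Psi\|\le C\eta\,\langle h_j^{\rm rim}\rangle .
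\tag{18}
$$

Here $1_{ij}$ restricts atom $i$ to rim $j$. The last step uses $1\le2k\sqrt{2V(x-a)}$ on the rim.

Equation (18) is what makes the result uniform in size. The rest of the lattice can affect a well only in proportion to the energy in the rim of that well, and this energy is itself part of $G$.

#### 3. Growth of the relative energy

We drop the index $j$. Put

$$
Z=\mathcal D\Pi=\sum_{r\in I}\big(-i|R_r\rangle\langle\psi_r|+{\rm h.c.}\big).
$$

Lemma 2 and Eq. (15) give $\|Z\|+\|h^{1/2}Z\|\le C\eta^2$. The Leibniz rule gives

$$
\mathcal DB=\dot h-Q\dot hQ+ZhQ+QhZ .
$$

Using $d\langle H\rangle/dt=\langle\dot H\rangle$ and Eq. (18), we obtain

$$
\dot G\le\sum_j\big\langle\dot h^{\rm rim}+(1-\Xi)\dot h+\Xi Q\dot hQ-\Xi(ZhQ+QhZ)\big\rangle+C\eta G .
$$

By Eq. (15), the first three terms sum to at most $C\eta G$. The operator $Z$ vanishes on an empty core. The last term is therefore bounded, in each well, by $\eta\langle\Xi QhQ\rangle+C\eta^3\langle N_j\rangle$. Hence $\dot G\le C\eta G+C\eta^3N$, and

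$$
G(t)\le C\,[G(0)+\eta^2N],\qquad0\le t\le T/\eta .
\tag{19}
$$

#### 4. The initial state

Put $\varepsilon_1=\eta^2+\varepsilon$. Let $\lambda_r$ be the lowest eigenvalue of $h_j(0)$ with $r$ atoms. On the core, $V\ge x^2/3$, and $V\to x^2/2$ locally uniformly as $\eta\to0$. The usual localization argument [17] shows that, for each fixed $r$, the low eigenvalues converge to those of $h_r^0$. In particular $\lambda_r\to e_r$, and the gap above $\lambda_r$ stays open.

Let $L$ be the affine function that agrees with $\lambda_r$ at $r=n-1$ and $r=n$. Let ${\rm dist}(r)$ be the distance from $r$ to $\{n-1,n\}$. By Lemma 1(a), the sequence $\lambda_r$ is convex. Its second differences at $n$, and at $n-1$ if $n\ge2$, tend to those of $e_r$, which are positive. Therefore

$$
\lambda_r-L(r)\ge c\,{\rm dist}(r)\qquad\text{for all }r\ge0 .
$$

For $r\notin\{n-1,n\}$ we also have $|L(r)|\le C\,{\rm dist}(r)$. In these sectors it follows that $h_j\le C[h_j-L(r)]$.

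For $r\in I$, let $Q^0$ project onto the complement of the exact ground state of that sector. Equation (13) gives $\|(h-e_r)\psi_r(0)\|\le C\eta$, and the gap then gives $\|hQ^0\psi_r(0)\|\le C\eta$. Consequently

$$
\langle\psi_r(0)|h|\psi_r(0)\rangle\le\lambda_r+C\eta^2,\qquad QhQ\le2Q^0hQ^0+C\eta^2\le C(h-\lambda_r)+C\eta^2 .
$$

Combining all sectors, at $t=0$,

$$
Q_jh_jQ_j+{\rm dist}(N_j)\le C\,[h_j-L(N_j)]+C\eta^2N_j .
\tag{20}
$$

Placing $\psi_r(0)$ in $m_r$ of the cores gives a trial state of energy at most $\sum_rm_r\lambda_r+C\eta^2N$. Since $L$ is affine,

$$
\sum_jL(N_j)=\sum_rm_r\lambda_r-(\lambda_n-\lambda_{n-1})\sum_jN_j^{\rm rim}.
$$

The hypothesis on the initial energy and Eq. (15) thus imply

$$
\sum_j\big\langle h_j-L(N_j)+\tfrac12h_j^{\rm rim}\big\rangle\le C\varepsilon_1N .
$$

With Eqs. (17) and (20), this yields

$$
G(0)+\sum_j\langle{\rm dist}(N_j)\rangle_0\le C\varepsilon_1N .
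\tag{21}
$$

#### 5. Counting the wells

Let $M_r=\sum_j{\rm tr}\,\varrho_j^{(r)}$ and $S_r=\sum_j\langle\Xi_j\Pi_{j,r}\rangle$. The indicator of $N_j=n$ differs from $N_j-n+1$ by at most $2\,{\rm dist}(N_j)$. The indicator of $N_j=n-1$ differs from $n-N_j$ by at most the same amount. Equations (15) and (21) therefore give $|M_r(0)-m_r|\le C\varepsilon_1N$.

At all times, Eqs. (15) and (17) give $0\le M_r-S_r\le CG$.

Applying $\mathcal D$ to $\Pi^2=\Pi$ shows that $\Pi Z\Pi=0$. Each nonzero matrix element of $Z$ thus involves $Q$ in an occupied sector. Equation (18) and the Cauchy–Schwarz inequality then give $|\dot S_r|\le C\eta G+C\eta^3N$.

By Eqs. (19) and (21), $G(t)\le C\varepsilon_1N$. Hence $S_r(t)$ and $M_r(t)$ both equal $m_r+O(\varepsilon_1N)$. Since $\psi_r$ and $e^{i\alpha}\varphi_r$ differ by $O(\eta)$,

$$
0\le M_r-\sum_j\langle\varphi_r|\varrho_j^{(r)}|\varphi_r\rangle\le2(M_r-S_r)+C\eta^2N .
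$$

This proves Eq. (11).

For the energy, use $\langle H\rangle=G+\sum_j\langle\Xi_jB_j\rangle$ and $B=\Pi h\Pi+\Pi hQ+Qh\Pi$. The off-diagonal terms sum to at most $C\sqrt{NG}$. By Eq. (13), $\langle\psi_r|h|\psi_r\rangle=e_r+\langle b^\dagger b\rangle_{u_r}+O(\eta)$. Subtracting the value at $t=0$ gives Eq. (12) and completes the proof of Theorem 2. ∎

### E. Position and shape of the resonance

Equations (9) and (12) give the deep-lattice line shape at every $f$. It becomes elementary if we then let $f\to0$ with $f\tau$ bounded.

Suppose first that $\Delta_r\equiv\Delta+\kappa_r=O(f)$. Conservation of $\langle K_r\rangle=0$ gives $\langle b^{\dagger2}b^2\rangle=O(f)$. The amplitude on levels $l\ge2$ is thus $O(\sqrt f)$. It changes the equations for the two lowest amplitudes by $O(f^{3/2})$ over a time $O(1/f)$. Therefore

$$
\langle b^\dagger b\rangle_{u_r(\tau)}=\frac{\Omega_r^2}{\Omega_r^2+\Delta_r^2}\sin^2\Big(\frac\tau2\sqrt{\Omega_r^2+\Delta_r^2}\Big)+O(\sqrt f),\qquad\Omega_r=f\sqrt{\frac r2}.
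\tag{22}
$$

If instead $\Delta_r\ne0$ is fixed, then $K_r(|0\rangle+zf|1\rangle)=O(f^2)$ for a suitable constant $z$. Hence $u_r=|0\rangle+O(f)$. Conservation of $K_r$ bounds $\langle(b^\dagger b)^2\rangle$, so the absorption tends to zero.

In physical units, the wells with $r$ atoms therefore absorb at

$$
\boxed{\ \hbar\omega_r=2\sqrt{V_0E_R}-\kappa_r(\gamma)\,E_R+o(E_R)\ }
\tag{23}
$$

**Dependence on repulsion and filling.** For $\nu\le1$ the position is independent of $\gamma$ at this order. For every $\nu>1$, Lemma 1(c) shows that the line of the $\lceil\nu\rceil$-atom wells moves strictly to the red as $\gamma$ grows. Its total shift is $(\lceil\nu\rceil-1)E_R$. The system of four atoms in three wells has two lines, separated by $(\kappa_2-1)E_R$.

**Collective blockade.** By Eq. (22), a weakly driven well takes up at most one quantum, with a Rabi frequency enhanced by $\sqrt r$. In the ideal gas, by contrast, all atoms share one orbital. The case $N=1$ of Theorem 2 then shows that each *atom* takes up one quantum. The limits $\gamma\to0$ and $\eta\to0$ therefore do not commute.

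**Multiphoton lines.** At $f=0$, level $l$ of $K_r$ crosses level $0$ at $\Delta=-\kappa_r-(l-1)/2r$. These crossings are $r$ times more closely spaced than those of a single atom.

The following comparison with Ref. [2] is only indicative, since we have not estimated the constant in Theorem 2. The Floquet analysis there quotes $V_0=15$ and amplitude $0.05$, with $\hbar=M=k_0=1$. These values correspond to $\eta\approx0.09$ and $f\approx1.3$. Equation (23) gives $\omega_1\approx4.98$, close to the broad avoided crossing reported near $5$. The Rabi width $\Omega_2\approx1.3$ exceeds the whole range $\kappa_2-1<1$ of the interaction shift. This offers a reason why no shift was seen.

## IV. Conclusions and Outlook

We have proved that the intra-well resonance of a deep shaken lattice exists for every repulsion, every fixed filling and every lattice size. On the recoil scale, the repulsion freezes the relative motion in each well, and the centre of mass becomes a Kerr oscillator. Its frequency is fixed exactly by the energy $e_r(\gamma)$ of a harmonic well and the derivative of that energy. Weak shaking thus provides a spectroscopic measurement of the few-body quantity $2e_r-\gamma e_r'$.

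The conclusions are asymptotic in the lattice depth and concern times up to order $\hbar/E_R$. They do not describe the much slower inter-well tunneling. The exceptional couplings and the crossovers $\gamma\sim\eta$ and $1/\gamma\sim\eta$ are covered by Theorem 1 but not by Theorem 2. In those cases a denominator in Eq. (14) becomes small, and an internal mode can exchange quanta with the centre of mass. Including that mode in Eq. (9) is a natural next step.

## Appendix A: Convexity in the atom number

We combine Ginibre's duplication of variables [18] with the spin rotation used for easy-plane magnets [19]. Let $E_r$ be the ground-state energy in either setting of Lemma 1(a), with $E_0=0$.

Consider $2r$ bosons of spin $1/2$ in the same potential, with interaction

$$
\gamma\sum_{i<j}\delta(x_i-x_j)\,\tfrac12(1+\sigma_i^y\sigma_j^y).
$$

The numbers $(p,q)$ of atoms with $\sigma^y=\pm1$ are conserved. The two species do not interact with each other, so the lowest energy in the sector $(p,q)$ is $E_p+E_q$. The symmetry $\prod_i\sigma_i^z$ exchanges $p$ and $q$. We restrict to its $+1$ eigenspace and use the $\sigma^z$ basis.

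Bose symmetry gives $\Psi_{\uparrow\downarrow}=\Psi_{\downarrow\uparrow}$ at $x_i=x_j$. The contact form of the pair $(i,j)$ therefore has the integrand

$$
\gamma\Big[\tfrac12|\Psi_{\uparrow\uparrow}-\Psi_{\downarrow\downarrow}|^2+2|\Psi_{\uparrow\downarrow}|^2\Big].
$$

Replacing every component by its modulus does not increase this expression or the kinetic energy. The form is also irreducible: the kinetic term connects all positions, and the first contact term connects all even numbers of down spins. By the Perron–Frobenius theorem [20], the ground state in this subspace is unique and positive.

Being unique, it is an eigenvector of $(p-q)^2$. It has positive overlap with a positive symmetric orbital function times the symmetrization of $(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)^{\otimes r}$. That vector is annihilated by $\sum_i\sigma_i^y$. The ground state thus has $p=q=r$, and its energy is at least $2E_r$.

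The even combination of the lowest states with $(p,q)=(r\pm1,r\mp1)$ lies in the same subspace and is orthogonal to the ground state. Hence $E_{r+1}+E_{r-1}>2E_r$. ∎

## Appendix B: Exceptional couplings

For $r=1$ there is no relative motion. For $r\ge2$, the relative Hamiltonian, without subtraction of its ground energy, is an analytic family of type (B) in $\gamma$ with compact resolvent [21]. Its eigenvalues form analytic, nondecreasing branches. The lowest is simple and bounded in $\gamma\geq0$. Hence only finitely many branches can ever lie within $2$ of the lowest one. By analyticity, it suffices to show that none lies identically $1$ or $2$ above it.

At $\gamma=0$, the excitations correspond to symmetric polynomials in the $y_i$, subject to $\sum_iy_i=0$. There is none of degree one. The only state of degree two is

$$
\sqrt{\frac2{r-1}}\Big(\sum_iy_i^2-\frac{r-1}2\Big)\Phi_r .
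$$

On a contact plane, under the normalized Gaussian weight $|\Phi_r|^2$, the variable $\sum_iy_i^2$ has mean and variance $(r-2)/2$. The first-order interaction shift of this state is therefore $1-\frac1{2(r-1)}$ times the positive shift of the ground state. Its excitation energy is not constant, which proves the first claim of Lemma 1(b).

For $r=2$, Eq. (3) has exactly one solution in each of the intervals $(1,2),(3,4),\dots$ [16]. Every excitation energy thus exceeds $1$. Replacing $e$ by $e+2$ multiplies the right side of Eq. (3) by $(e+1)/e\ne1$, so no excitation energy equals $2$. ∎
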